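\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{mainthm}{Main Theorem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Eab}{\tilde{\mathcal{E}}}
\newcommand{\PP}{\mathbf{p}}
\newcommand{\QQ}{\mathbf{q}}
\newcommand{\RR}{\mathbf{r}}
\renewcommand{\SS}{\mathbf{s}}

\begin{document}

\title{The area encyclopedia is finite in each degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The area encyclopedia of Abrams and Pommersheim consists of the irreducible factors of the specializations of the area polynomials $p_T$ of triangulations of a square. They proved that it has finitely many entries in any given number of variables, and asked whether, up to subdivision, it has finitely many entries of any given degree. We show that it does: an entry of degree $d$ that is not a subdivision has at most $48d^2$ variables. For the polynomials $p_T$ themselves we obtain a linear bound, which is optimal up to a constant factor. We also show that the entries are parameterized by a class of plane graphs. The bounds come from sliding a vertex of a degenerate drawing off to infinity, which forces a specialization to have a repeated factor.
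\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Relations among areas}
Let $T$ be a \emph{triangulation}, meaning an oriented simplicial disk with four boundary vertices $\PP,\QQ,\RR,\SS$. Place its vertices in $\C^2$ so that these four form a parallelogram. Following up on Monsky's theorem \cite{monsky}, Abrams and Pommersheim \cite{AP14} showed that the signed areas of the triangles satisfy one irreducible homogeneous relation, the \emph{area polynomial} $p_T$. Modulo $2$ it is a power of the sum $\sigma$ of its variables \cite{AP22}, and it is monic in each variable up to sign \cite{AP24}.

A \emph{specialization} of $p_T$ is obtained by setting some of its variables to zero. Let $\E_l$ be the set of irreducible factors of specializations to $l$ variables, taken over all $T$, up to scaling and renaming. The union $\E$ of these sets is the \emph{area encyclopedia}. The main theorem of \cite{AP23} says that each $\E_l$ is finite and computable.

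Replacing a variable of a polynomial in $\E$ by a sum of two new variables gives another polynomial in $\E$, called an \emph{algebraic subdivision}. The polynomials that do not arise in this way form the \emph{abridged encyclopedia} $\Eab$.

\subsection{Finiteness by degree}
The theorem of \cite{AP23} gives no information when the number of variables is allowed to grow. That paper closes by asking whether $\Eab$ contains only finitely many quadratics, and more generally only finitely many polynomials of each degree. To our knowledge the answer was known only in degree $1$, where the entries are $A$ and $A-B$. We answer the question in every degree.

\begin{mainthm}\label{main:degree}(See Theorem \ref{thm:finite}.)
A polynomial of degree $d$ in $\Eab$ has at most $48d^2$ variables. Hence for each $d$ there is a computable finite list of polynomials from which every irreducible factor of degree $d$, of every specialization of every $p_T$ to any number of variables, is obtained by scaling, renaming and repeated algebraic subdivision.
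\end{mainthm}

The number of variables does grow with $d$. Call two variables $A,B$ of a polynomial \emph{twins} if the polynomial depends on them only through $A+B$.

\begin{example}\label{ex:diagonal}
Let $d\ge2$. The diagonal triangulation of \cite{AP14} has vertices $\QQ$, $\SS$ and $\PP=z_0,z_1,\dots,z_{d+1}=\RR$, and triangles $A_k=\SS z_{k-1}z_k$ and $B_k=\QQ z_kz_{k-1}$ for $1\le k\le d+1$. Put $\SS=(-1,0)$, $\QQ=(1,0)$ and $z_k=(x_k,y_k)$, so that $z_{d+1}=-z_0$. Then
\[
A_k+B_k=y_k-y_{k-1},\qquad D_k:=A_k-B_k=x_{k-1}y_k-x_ky_{k-1}.
\]
So $y_1,\dots,y_{d+1},D_1,\dots,D_{d+1}$ are linear coordinates on the space of areas, and $\sum D_k/(y_{k-1}y_k)$ telescopes to $0$. Clearing denominators gives $p_T=\sum\pm D_km_k$, where the $m_k$ are distinct monomials of degree $d-1$ in the $y$'s with no common factor. Moving area from one triangle to another changes some $D_k$, so the derivative of $p_T$ in such a direction is nonzero even on the subspace $D=0$. Thus $p_T$ has no twins. It is an entry of $\Eab$ of degree $d$ in $2d+2$ variables.
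\end{example}

For area polynomials, this linear growth is the true order of magnitude. A \emph{subdivision} in $T$ is a $3$-cycle that does not bound a triangle.

\begin{mainthm}\label{main:linear}(See Theorem \ref{thm:linear}.)
If $T$ has no subdivision, then $T$ has fewer than $90\deg p_T$ triangles.
\end{mainthm}

We have not been able to prove a linear bound for the whole of $\Eab$, nor to find the best constant in Main Theorem \ref{main:linear}. We expect Example \ref{ex:diagonal} to be extremal.

\begin{question}
Does every polynomial of degree $d$ in $\Eab$ have at most $2d+2$ variables?
\end{question}

\subsection{Patterns}
In \cite{AP23} each entry of $\E$ other than $A$ is illustrated by a triangulation with collinearity constraints. We record such a picture by its point--line incidence graph, which we call a \emph{pattern} (Definition \ref{def:pattern}). To bound degrees we have to degenerate patterns and know that the results can still be drawn. For this we need a purely combinatorial description of the patterns that occur.

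\begin{mainthm}\label{main:patterns}(See Theorems \ref{thm:drawings} and \ref{thm:dictionary}.)
The good drawings of a pattern $G$ with $l$ triangles form an irreducible variety of dimension $l-2$, and their areas satisfy a unique irreducible homogeneous polynomial $q_G$. The polynomials $q_G$ are exactly the elements of $\E_l$ other than $\sigma$.
\end{mainthm}

The closest earlier result is in \cite{AP22}, where the space of drawings of a constrained triangulation is shown to be irreducible under the hypothesis that a generic drawing exists. For dissections that are triangulations, Frolov \cite{frolov} proved that only finitely many have given areas.

\subsection{Repeated factors}
Here is the idea behind the degree bounds. Collapse the triangles around a vertex $v$ onto a line. The vertex is then free to slide along that line. As it goes to infinity, a very small motion of the rest of the drawing produces a large change in the areas around $v$. This is a one-vertex instance of the \emph{bubbles} of \cite{AP23}. We show that it is incompatible with the hypersurface $q_G=0$ being smooth at the collapsed drawing and transverse to the coordinate subspace, unless the triangles around $v$ are twins. So setting their variables to zero produces a repeated factor. The discriminant of $q_G$ has degree $d(d-1)$, and this limits the number of places where that can happen.

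Part 1 develops patterns and proves Main Theorem \ref{main:patterns}. Part 2 proves the theorem on repeated factors and deduces the two degree bounds.

\part{Patterns and their drawings}

\section{Background}

Irreducibility is always over $\C$. We use the following results of Abrams and Pommersheim.

\begin{thm}[\cite{AP23}]\label{thm:AP}
Let $q\in\E_l$ have degree $d$.
\begin{enumerate}
\item[(a)] The $d$th power of every variable occurs in $q$. The same holds for each $p_T$.
\item[(b)] Suppose $l\ge2$ and $q\ne\sigma$. Then a dense set of points $w$ of the hypersurface $q=0$ have the following properties. No nonempty set of coordinates of $w$ sums to $0$. Moreover $w$ lists, up to scale, the areas of the nondegenerate triangles in a drawing of a triangulation with at most $3l-2$ triangles, in which no edge is drawn as a point and every interior vertex belongs to a nondegenerate triangle.
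\item[(c)] The polynomial $q$ lies in $\Eab$ if and only if it has no twins, and $q$ is obtained from an element of $\Eab$ by repeated algebraic subdivision.
\end{enumerate}
\end{thm}

In \cite{AP23}, part (b) is obtained in the course of proving the Finiteness Theorem, from the results on simple drawings. Part (c) is in the section on the abridged encyclopedia.

\begin{defn}[Framed graph, drawing]
A \emph{framed graph} is a finite simple bipartite plane graph whose unbounded face is bounded by an $8$-cycle, the \emph{frame}. Its two kinds of vertices are called \emph{points} and \emph{lines}, and a point \emph{lies on} the lines adjacent to it. The points of the frame are the \emph{corners} $\PP,\QQ,\RR,\SS$, and its lines are the \emph{sides} $\PP\QQ,\QQ\RR,\RR\SS,\SS\PP$.

A \emph{drawing} $\rho$ sends points to points of $\C^2$ and lines to lines of $\C^2$, preserves incidence, and sends the frame to the corners and sides of the unit square. The variety of drawings of $G$ is $X(G)$.
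\end{defn}

Suppose $G$ has $V$ vertices and $E$ edges outside the frame, and put $e(G)=2V-E$. Each such vertex has two degrees of freedom and each such edge imposes one equation. So every component of $X(G)$ has dimension at least $e(G)$.

\begin{defn}[Area, good drawing]
In a drawing $\rho$, the \emph{area} of a closed walk with successive points $x_1,\dots,x_m$ is $\frac12\sum\det(\rho(x_i),\rho(x_{i+1}))$, with indices mod $m$. The drawing is \emph{good} if every cycle has nonzero area. The good drawings form an open subset $X^\circ(G)$ of $X(G)$.
\end{defn}

A $4$-cycle always has area $0$. In a connected graph, the area of a counterclockwise cycle is the sum of the areas of the faces inside it.

\begin{defn}[Pattern]\label{def:pattern}
A \emph{pattern} is a connected framed graph with no $4$-cycles, in which every bounded face is bounded by a $6$-cycle and no point lies on two opposite sides. The bounded faces are its \emph{triangles}.
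\end{defn}

By Euler's formula a pattern with $l$ triangles has $V=2l-3$ and $E=3l-4$. Hence $l\ge2$ and $e(G)=l-2$. For $l=2$ the pattern is a square with a diagonal.

A triangulation becomes a pattern when we put a line on each edge. In the other direction, given a pattern $G$, replace each line by the polygon formed by its points in their cyclic order (an edge, if there are only two), and triangulate these polygons. Two points lie on at most one line, so the result is simplicial. We denote this triangulation by $T(G)$.

\section{Folding}

We will degenerate a pattern by declaring some faces dead and then closing them up. The method is modeled on the folding lemma of Klostermeyer and Zhang \cite{KZ} for odd girth.

In this section $H$ is a connected framed graph, parallel edges are allowed, and each bounded face is declared \emph{living} or \emph{dead}. Form $H_1$ by adding a point in the unbounded face and joining it to $\PP\QQ$ and $\RR\SS$. Form $H_2$ in the same way using the other two sides. We regard $H_j$ as a graph on the sphere, and its two new faces as living.

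\begin{defn}[Taut]
A closed walk in $H_j$ is \emph{essential} if it is homologically nontrivial in the sphere with one puncture in each living face. We call $H$ \emph{taut} if neither $H_1$ nor $H_2$ has an essential closed walk of length at most $4$.
\end{defn}

A walk that avoids the added point is essential in $H_1$ if and only if it is essential in $H_2$. A shortest essential walk is a cycle. In a taut graph no point lies on two opposite sides. Every pattern is taut. Conversely, a taut graph with no dead faces, whose bounded faces all have length $6$, is a pattern.

Let a dead face be bounded by a $4$-cycle $aMbN$, where $a,b$ are points. To \emph{fold} it is to identify either $a$ with $b$ or $M$ with $N$ across the face, and then to merge the two edges of each resulting digon. An operation is \emph{obstructed in $H_j$} if it creates an essential closed walk of length at most $4$ there. Identifying two vertices of the frame would put a point on two opposite sides, so it is always obstructed in some $H_j$.

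\begin{lem}[Folding lemma]\label{lem:fold}
Let $H$ be taut.
\begin{enumerate}
\item[(a)] Suppose no two adjacent corners both lie on dead faces. Then any dead face bounded by a $4$-cycle has a fold that keeps the graph taut. The hypothesis on corners continues to hold after the fold.
\item[(b)] Suppose $H$ is a pattern with one dead triangle. Then an edge joining some pair of opposite vertices of that hexagonal face can be added, cutting it into two dead faces, so that the graph stays taut.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let the face be $F=v_0v_1v_2v_3$, and suppose both folds are obstructed in the same $H_j$. Then there are paths $\alpha$ from $v_0$ to $v_2$ and $\beta$ from $v_1$ to $v_3$, each of length at most $4$, that become essential when closed up through $F$. By planarity they share a vertex $z$. Let $c_i$ be the closed walk that runs from $z$ to $v_i$ along one of the paths, crosses the edge $v_iv_{i+1}$, and returns to $z$ along the other path. The lengths of the $c_i$ are even, and
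\[
|c_0|+|c_2|=|c_1|+|c_3|=|\alpha|+|\beta|+2\le10 .
\]
So one of $c_0,c_2$ and one of $c_1,c_3$ has length at most $4$ and is inessential. These two walks are cyclically consecutive, so their sum is homologous to the closure of $\pm\alpha$ or $\pm\beta$. This is a contradiction.

If both folds are obstructed, it follows that one is obstructed only in $H_1$ and the other only in $H_2$. Both obstructing paths then pass through the added points. Write $F=aMbN$. Up to symmetry, $a$ lies on $\PP\QQ$, the point $b$ lies on $\RR\SS$, and $M=\SS\PP$. Either $a=\PP$, or $a,\PP\QQ,\PP,\SS\PP$ is a $4$-cycle, which by tautness has only dead faces inside it. In both cases $\PP$ lies on a dead face. The same holds for $\SS$, contrary to hypothesis. Finally, a fold identifies only vertices of a dead face, so it brings no new corner onto a dead face.

(b) Let the face be $v_0\cdots v_5$. The graph $H_j$ has no cycles of length less than $6$. An obstruction to the edge $v_0v_3$ is therefore a path $v_0xyv_3$ other than the two halves of the hexagon, and $x,y$ are not on the hexagon. Suppose $v_1v_4$ is obstructed in the same $H_j$, by $v_1x'y'v_4$. The two paths meet, so $x=y'$ or $y=x'$. This gives the $4$-cycle $v_0xv_4v_5$ or $v_1yv_3v_2$, which is impossible. By symmetry, at most one of the three edges is obstructed in each $H_j$, so one of them is unobstructed in both.
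\end{proof}

Adding an edge to a triangle $h$ and folding both halves has one of five effects. It identifies the three lines of $h$, or it identifies the three points, or (in three ways) it identifies two of the points and also the two lines through the third. If the result is a pattern, we call it a \emph{collapse} at $h$.

\begin{lem}[Existence of collapses]\label{lem:collapse}
Every pattern with at least three triangles has a collapse.
\end{lem}

\begin{proof}
If some triangle does not contain two adjacent corners, declare it dead, apply Lemma \ref{lem:fold}(b), and then apply Lemma \ref{lem:fold}(a) twice.

Otherwise each triangle contains two adjacent corners. It then contains the side joining them, and no other triangle contains that side. Since there are at least three triangles, some point $v$ is not a corner. The triangles at $v$ are cones from $v$ over distinct sides. Two consecutive ones either share a corner or are separated by a line through $v$ that contains two corners. There is at most one such line: two of them would be opposite sides, or would form a $4$-cycle, or would be the two diagonals, which planarity excludes.

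So the pattern is that of one of the following ordinary dissections: the cone over four sides from an interior point; the cone over three sides from a point of the fourth; or a square cut by a diagonal, with one or both halves coned from a point of the diagonal. In the first case, moving $v$ onto a side is a collapse. In the others, sliding $v$ to a corner is a collapse.
\end{proof}

\section{The polynomial of a pattern}

We begin with irreducibility. Removing vertices of low degree is a familiar device for this purpose; see \cite{AP22,CGMM}. The extra point here is that goodness lets us control the locus where the two neighbors of the removed vertex coincide.

\begin{prop}\label{prop:irred}
For any framed graph $G$, the variety $X^\circ(G)$ is either empty or irreducible of dimension $e(G)$.
\end{prop}

\begin{proof}
We induct on the number of vertices. We may assume $X^\circ(G)\neq\emptyset$, so $G$ has no $4$-cycles and the frame has no chords. If $G$ is just the frame, the claim is clear.

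Otherwise some vertex outside the frame has degree at most $2$. Suppose not. Take a component $K$ of the graph obtained by deleting the frame, with $n$ vertices, $m$ edges, and $b$ edges to the frame. Then $2m+b\ge3n$. As $K$ is planar and has no cycle shorter than $6$, we have $2m\le3n-3$, so $b\ge3$. Euler's formula for the union of $K$, the frame and these $b$ edges gives $2m+2b\le3n+1$, so $b\le1$. This is a contradiction.

Let $v$ be such a vertex. If $\deg v\le1$, then $X^\circ(G)$ is a bundle over $X^\circ(G-v)$ with irreducible fibers of dimension $2-\deg v$, and we are done.

Suppose $v$ has two neighbors $u,u'$. The part of $X^\circ(G)$ where $\rho(u)\ne\rho(u')$ is isomorphic to an open subset of $X^\circ(G-v)$, and $e(G-v)=e(G)$. The remaining part is empty if $u,u'$ are both on the frame. If they are not, contract the path $uvu'$ to get a framed graph $G'$ with $e(G')=e(G)-2$. When $\rho(u)=\rho(u')$, every cycle of $G'$ lifts to a cycle of $G$ with the same area. So the remaining part maps to $X^\circ(G')$, with fibers of dimension at most $1$. Its dimension is less than $e(G)$, so it contains no component of $X^\circ(G)$.
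\end{proof}

\begin{thm}[Drawings of patterns, see Main Theorem \ref{main:patterns}]\label{thm:drawings}
Let $G$ be a pattern with $l$ triangles. Then $X^\circ(G)$ is irreducible of dimension $l-2$, and the map recording the areas of the triangles is generically finite on it. Moreover each of the following holds for generic $\rho\in X^\circ(G)$.
\begin{enumerate}
\item[(i)] No nonempty set of triangles has total area $0$.
\item[(ii)] Distinct lines through a common point have distinct images.
\item[(iii)] Given distinct points $x_i$ on a line, and constants $c_i$, not all zero, with $\sum c_i=0$, we have $\sum c_i\rho(x_i)\ne0$.
\end{enumerate}
\end{thm}

\begin{proof}
This is clear for $l=2$. For $l\ge3$, let $G'$ be a collapse at a triangle $h$, and assume the theorem for $G'$. Let $\rho_0$ be a generic good drawing of $G'$, regarded as a drawing of $G$.

In any drawing where $h$ has area $0$, its vertices coincide in at least one of the five ways listed before Lemma \ref{lem:collapse}. By (ii) and (iii) for $G'$, only the way that defines $G'$ occurs at $\rho_0$. So near $\rho_0$, the locus in $X(G)$ where $h$ has area $0$ is $X^\circ(G')$, which has dimension $l-3$.

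Let $Z$ be a component of $X(G)$ through $\rho_0$. Since $\dim Z\ge l-2$, the area of $h$ does not vanish identically on $Z$, and $Z$ contains $X^\circ(G')$. Every nonempty set of triangles other than $\{h\}$ has nonzero total area at $\rho_0$. Thus (i) holds generically on $Z$. In particular $Z$ contains good drawings, and by Proposition \ref{prop:irred} it is the closure of $X^\circ(G)$. The point $\rho_0$ is isolated in its fiber of the area map, so that map is generically finite on $Z$.

For (ii), two lines that stay distinct in $G'$ are distinct in $\rho_0$. Two lines that are identified in $G'$ belong to $h$, so they are distinct in every good drawing.

For (iii), no line contains all three points of $h$, so at most one pair $x_i,x_j$ is identified in $G'$. If the formal sum $\sum c_ix_i$ remains nonzero in $G'$, then $\rho_0$ serves, by induction. Otherwise the sum is a multiple of $x_i-x_j$, and these two points of $h$ are distinct in every good drawing.
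\end{proof}

The areas of the good drawings are therefore dense in an irreducible hypersurface of the affine space $\sigma=1$. We let $q_G$ be the irreducible homogeneous polynomial that defines it. Note that $q_G\ne\sigma$.

\begin{thm}[Dictionary, see Main Theorem \ref{main:patterns}]\label{thm:dictionary}
For $l\ge2$, the elements of $\E_l$ other than $\sigma$ are exactly the polynomials $q_G$, where $G$ is a pattern with $l$ triangles.
\end{thm}

\begin{proof}
A drawing of $G$ gives a drawing of $T(G)$ in which all the added triangles are degenerate. So $q_G$ divides a specialization of $p_{T(G)}$. That specialization is nonzero by Theorem \ref{thm:AP}(a), and hence $q_G\in\E_l$.

Conversely, let $q\in\E_l$ with $q\neq\sigma$. Take a point $w$ and a drawing of a triangulation $T$ as in Theorem \ref{thm:AP}(b). After an affine transformation the boundary is the unit square. Group the degenerate triangles into components, two triangles being connected when they share an edge. No edge is drawn as a point, so each component $K$ is drawn on a line. A cycle of edges of $K$ has area $0$. It therefore encloses only degenerate triangles, which belong to $K$, and it encloses no vertex. Hence $K$ is a triangulated polygon with no interior vertices.

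Let $G$ have a point for each vertex of $T$, a line for each component $K$, and a line for each edge lying in no component, with the evident incidences. This is a connected framed graph whose bounded faces are the nondegenerate triangles. It comes with a drawing, which is good because no set of coordinates of $w$ sums to $0$. So $G$ is a pattern and $q_G(w)=0$. Only finitely many labeled patterns arise, and the points $w$ are dense in the irreducible hypersurface $q=0$. Thus $q=q_G$ for one of them.
\end{proof}

\begin{remark}
The pattern just constructed depends only on $T$ and on which of its triangles are degenerate. So a constrained triangulation illustrates at most one polynomial other than $\sigma$, a point left open in the epilogue on drawability in \cite{AP23}.
\end{remark}

\part{Bounding the number of variables}

We now study a pattern whose polynomial has no twins. We show that a fixed proportion of its points can be sent to infinity, and that each of these contributes to the discriminant.

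\section{Twins and stars}

Call a pattern \emph{reduced} if the inside of every $6$-cycle is a single triangle. If a triangle contains a line $K$, its \emph{apex} over $K$ is its point not on $K$.

\begin{lem}[Two sources of twins]\label{lem:twins}
Suppose $q_G$ has no twins. Then $G$ is reduced, and each side belongs to at most one triangle whose apex lies on the opposite side.
\end{lem}

\begin{proof}
Suppose a $6$-cycle encloses more than one triangle. Deleting its inside gives a pattern $G_1$, and good drawings of $G$ restrict to good drawings of $G_1$. So $q_G$ is obtained from $q_{G_1}$ by replacing one variable with the sum of the enclosed variables, and these are twins.

Now suppose triangles $h\ne h'$ contain $\PP\QQ$ and have apexes $z,z'$ on $\RR\SS$. These two sides are drawn as $y=0$ and $y=1$. Take a simple closed curve that runs from the vertex $\PP\QQ$ through $h$ to $z$, follows the path $z,\RR\SS,z'$ if $z\ne z'$, and returns through $h'$. Given a drawing, apply the shear $(x,y)\mapsto(x+t(1-y),y)$ to all vertices inside the curve. The shear preserves the image of each vertex on the curve, so we get another drawing. It changes the areas of $h$ and $h'$ by $\pm t/2$ and $\mp t/2$, and it changes no other area. Hence $h$ and $h'$ are twins.
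\end{proof}

For the rest of this section $G$ is reduced. A point is \emph{inner} if it lies on no side. A line is \emph{long} if it has at least three points, and \emph{short} otherwise. Let $v$ be an inner point, with lines $L_1,\dots,L_c$ in counterclockwise order. Its \emph{star} is the set of triangles
\[
h_i=(v,L_i,a_i,M_i,b_i,L_{i+1}),\qquad i \bmod c .
\]
The points $a_i,b_i$ are the \emph{neighbors} of $v$. They are all distinct, except that $b_{i-1}=a_i$ when $L_i$ is short.

\begin{defn}[Break, usable point]
A \emph{break} of $v$ is either a long line $L_i$, or a triangle $h_i$ for which $M_i$ is short or $a_i,b_i$ lie on opposite sides. We call $v$ \emph{exceptional} if two adjacent corners are neighbors of $v$. We call $v$ \emph{usable} if it is not exceptional and has at least two breaks.
\end{defn}

\begin{lem}\label{lem:star}
Let $v$ be an inner point of a reduced pattern.
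\begin{enumerate}
\item[(a)] A line not through $v$ contains at most two neighbors of $v$. In particular the $M_i$ are distinct.
\item[(b)] The point $v$ has at least four neighbors.
\item[(c)] At most four inner points are exceptional.
\end{enumerate}
\end{lem}

\begin{proof}
Three neighbors on such a line would give three internally disjoint paths of length $3$ from $v$ to the line. Two of these would form a $6$-cycle enclosing the third. This proves (a). The neighbors, the $M_i$ and the long $L_i$ form a cycle around $v$, which must have length greater than $6$. This proves (b). If $\PP$ and $\QQ$ are neighbors of $v$, then $v,\PP,\QQ$ lie on a $6$-cycle, which bounds the unique triangle containing both $\PP$ and $\QQ$. This proves (c).
\end{proof}

\begin{lem}[Flattening a star]\label{lem:flatten}
Let $v$ be usable. There is a pattern $G'$ whose triangles are those of $G$ outside the star of $v$. It is obtained from $G-v$ by identifying all the $L_i$ to one line $\ell$ and, for each $i$, identifying either $a_i$ with $b_i$ or $M_i$ with $\ell$. Moreover:
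\begin{enumerate}
\item[(a)] for each $i$, exactly one of $a_i=b_i$ and $M_i=\ell$ holds in $G'$;
\item[(b)] the formal sums $a_i+b_i$ are not all equal in $G'$.
\end{enumerate}
\end{lem}

\begin{proof}
Contract all edges at $v$ to a single line $\ell$, and declare the resulting faces $\ell a_iM_ib_i$ dead. A new cycle of length at most $4$ comes from a cycle through $v$ of length at most $6$. That cycle avoids the points added in the definition of tautness, since $v$ is inner. It therefore bounds some $h_i$, which is now dead. So the contracted graph is taut.

First fold each short $M_i$ onto $\ell$. Such an $M_i$ is not a side, because $v$ is not exceptional, so this fold amounts to deleting $M_i$ and preserves tautness. Then fold the remaining dead faces one at a time, using Lemma \ref{lem:fold}(a).

We must check that each face is still bounded by a $4$-cycle when its turn comes. By Lemma \ref{lem:star}(a), the line $M_i$ can become $\ell$ only through the fold of its own face. Next consider the cyclic sequence $a_1,b_1,a_2,b_2,\dots$. Call a gap between consecutive terms \emph{closed} if it comes from a short $L_i$ or from a fold identifying $a_i$ with $b_i$. Two terms are identified exactly when an arc of closed gaps joins them. The gap belonging to a break is never closed; for points on opposite sides this follows from tautness. There are at least two breaks, so the two ends of an open gap always remain distinct. This justifies the folds and proves (a).

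The sequence has at least two distinct terms in $G'$. So if all the sums $a_i+b_i$ were equal, they would equal $x+y$ with $x\ne y$. Then there would be exactly two open gaps, and each $h_i$ would supply one. Thus $c=2$ and both $L_i$ are short, contradicting Lemma \ref{lem:star}(b).
\end{proof}

\section{Repeated factors}

If $S$ is a set of variables, we write $q|_{S=0}$ for the result of setting them all to zero.

\begin{thm}[Repeated factors]\label{thm:repeated}
Let $G$ be a reduced pattern, let $v$ be a usable point with star $S$, and let $G'$ be as in Lemma \ref{lem:flatten}. If the variables in $S$ are not all twins of one another in $q_G$, then $q_{G'}^2$ divides $q_G|_{S=0}$.
\end{thm}

\begin{proof}
Write $q=q_G$, let $l$ be the number of triangles of $G$, and let $A_i$ be the area of $h_i$. Let $\rho_0$ be a generic good drawing of $G'$. By Theorem \ref{thm:drawings}, some $l-c-2$ of the areas of $G'$ form local coordinates $t$ on $X^\circ(G')$ near $\rho_0$. Choose area-preserving affine coordinates on $\C^2$ in which $\rho_0(\ell)$ is the $x$-axis. We regard $\rho_0$ as a drawing of $G-v$.

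\smallskip
\emph{Step 1. Sending $v$ to infinity.}
In a drawing of $G-v$ near $\rho_0$, write the line $L_i$ as $y=\theta_ix+\eta_i$. Let $\mathcal Y$ be the space of pairs consisting of such a drawing and a small number $u$ for which
\[
\theta_1+u\eta_1=\dots=\theta_c+u\eta_c .
\]
When $u\ne0$, this says that the $L_i$ pass through a common point with $x$-coordinate $1/u$. Placing $v$ there gives a drawing of $G$. Every component of $\mathcal Y$ has dimension at least $e(G-v)+1-(c-1)=l-2$.

Put $\beta_i=\frac12(\eta_i-\eta_{i+1})$, so that $\beta$ ranges in the hyperplane $\sum\beta_i=0$. Let $x_i,x_i'$ be the $x$-coordinates of $a_i,b_i$. For $u\neq0$ we have $A_i=\frac12(x_i-1/u)(x_i'-1/u)(\theta_{i+1}-\theta_i)$, that is,
\begin{equation}\label{eq:Ai}
A_i=\frac{\beta_i\,(1-ux_i)(1-ux_i')}{u}.
\end{equation}
The poles cancel in the total area of the star:
\begin{equation}\label{eq:tau}
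\tau:=\sum A_i=-\sum\beta_i(x_i+x_i')+u\sum\beta_ix_ix_i' .
\end{equation}
So $\tau$ is holomorphic on $\mathcal Y$, as are the areas outside $S$. Let $\alpha(\beta)$ be the linear form $-\sum\beta_i(x_i+x_i')$, with its coefficients evaluated at $\rho_0$. By Lemma \ref{lem:flatten}(b) and Theorem \ref{thm:drawings}(iii), the form $\alpha$ is not identically zero on the hyperplane $\sum\beta_i=0$.

Where $\beta=0$, all the $L_i$ coincide. Then for each $i$, either $a_i$ and $b_i$ coincide or $M_i$ is the common line. By Lemma \ref{lem:flatten}(a) and Theorem \ref{thm:drawings}, exactly one of these holds at $\rho_0$, so the same one holds nearby. Thus points of $\mathcal Y$ with $\beta=0$ are drawings of $G'$. It follows that $(\rho_0,0)$ is isolated in its fiber under
\[
(\beta,u,t):\mathcal Y\longrightarrow\C^{c-1}\times\C\times\C^{l-c-2}=\C^{l-2}.
\]
Choose an irreducible local branch $Y$ of $\mathcal Y$ at $(\rho_0,0)$. By the local parameterization theorem for analytic sets \cite{chirka}, this map makes a suitable small representative of $Y$ a finite branched covering of a polydisc $D$.

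\smallskip
\emph{Step 2. The areas on $Y$ satisfy $q$.}
We claim that no nonempty set $J$ of triangles has total area identically zero on $Y$. If $J\cap S$ is a nonempty proper subset of $S$, then by \eqref{eq:Ai}, $u$ times this total restricts on $u=0$ to $\sum_{h_i\in J}\beta_i$. If $J=S$, the total is $\alpha(\beta)+o(|\beta|)$ near $(\rho_0,0)$. In all other cases the total is holomorphic, and it is nonzero at $(\rho_0,0)$ by Theorem \ref{thm:drawings}(i) for $G'$. This proves the claim.

So a generic point of $Y$ is a good drawing of $G$. Hence $q$ vanishes on the areas at every point of $Y$ with $u\ne0$. Taking $\beta=0$ and letting $t$ vary, we see that $q_{G'}$ divides $q|_{S=0}$.

\smallskip
\emph{Step 3. A simple factor forces twins.}
Suppose $q_{G'}$ divides $q|_{S=0}$ only once. Since $\rho_0$ is generic, there is a variable $B\notin S$ such that $\partial q/\partial B\neq0$ at the areas of $\rho_0$. Use the coordinates $\xi=(A_1,\dots,A_{c-1})$, $\tau$, $B$ and $w$, where $w$ lists the remaining areas. Let $w_0$ be the value of $w$ at $\rho_0$. Near the areas of $\rho_0$, the hypersurface $q=0$ is the graph $B=\Phi(\xi,\tau,w)$ of a holomorphic function, homogeneous of degree $1$. Put
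\[
\Psi(\xi,\tau,w)=\Phi(\xi,\tau,w)-\Phi(0,\tau,w).
\]
If $\Psi\equiv0$, then $q$ is independent of $\xi$ in these coordinates, and the variables in $S$ are twins.

So $\Psi\not\equiv0$. Expand it in powers of $(\xi,\tau)$, and let $\Psi_j$ be the lowest nonzero homogeneous part, of degree $j$. Up to scaling, every $w$ near $w_0$ comes from a drawing of $G'$ near $\rho_0$. After moving $\rho_0$ slightly and repeating Steps 1 and 2, we may therefore assume that $\Psi_j(\,\cdot\,,\,\cdot\,,w_0)\ne0$.

The function $f=B-\Phi(0,\tau,w)$ is holomorphic on $Y$, once $Y$ is small enough. Fix $t$ and $u\ne0$, and let $\beta\to0$. Then $\xi$ and $\tau$ are $O(|\beta|)$, so by Step 2 we have $f=\Psi(\xi,\tau,w)=O(|\beta|^j)$. Consider the $k$th elementary symmetric function of the values of $f$ on the sheets of $Y$. It is holomorphic on $D$. It vanishes to order at least $jk$ along $\beta=0$ where $u\ne0$, and hence also where $u=0$. Therefore
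\begin{equation}\label{eq:bound}
|f|\le C|\beta|^j
\end{equation}
over a smaller polydisc, with $C$ \emph{independent of $u$}.

Now fix $t=t(\rho_0)$, a small $u\ne0$, and a unit vector $\hat\beta$. Put $\beta=s\hat\beta$ and let $s\to0$. The corresponding points of $Y$ converge to $(\rho_0,u)$. Dividing \eqref{eq:bound} by $|s|^j$ and using \eqref{eq:Ai} and \eqref{eq:tau}, we get
\[
\Bigl|\Psi_j\bigl(u^{-1}(\hat\beta_1,\dots,\hat\beta_{c-1})+O(1),\ \alpha(\hat\beta)+O(u),\ w_0\bigr)\Bigr|\le C ,
\]
where the error terms refer to $u\to0$. Let $P(\xi)\tau^{j-m}$ be the part of $\Psi_j(\xi,\tau,w_0)$ of highest degree $m$ in $\xi$. We have $m\ge1$, because $\Psi$ vanishes at $\xi=0$. Choose $\hat\beta$ so that $P(\hat\beta_1,\dots,\hat\beta_{c-1})\,\alpha(\hat\beta)\ne0$. Then the left side grows like $|u|^{-m}$ as $u\to0$, a contradiction.
\end{proof}

\section{Finiteness in each degree}

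It remains to show that usable points are plentiful. We use the fact that a simple planar bipartite graph on $m\ge3$ vertices has at most $2m-4$ edges.

\begin{lem}[Counting usable points]\label{lem:count}
Let $G$ be a pattern with $l$ triangles and $N$ usable points. If $q_G$ has no twins, then $l\le12N+78$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:twins} the pattern is reduced. Let $n$ be the number of inner points, and let $s$ be the number of points on the sides other than the corners.

\emph{We first show that $l\le4n+14$.} The triangulation $T(G)$ has $2(n+s)+2$ triangles, of which $s$ come from the sides. So $l\le2n+s+2$. There are $s+4$ pairs consisting of a side and a triangle containing it, and we sort these by the position of the apex.

For a given side, at most one triangle has its apex on the opposite side, by Lemma \ref{lem:twins}. Suppose the apex lies on an adjacent side. Any line of the triangle that joins the two sides away from their common corner forms a $6$-cycle with that corner. Since $G$ is reduced, the triangle must be the unique one containing both sides. So at most $12$ pairs have an apex that is not inner.

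By Lemma \ref{lem:star}(a), an inner point is the apex of at most one triangle over a given side. The remaining pairs are thus the edges of a simple planar bipartite graph on $n+4$ vertices. Hence $s+4\le12+(2n+4)$, and $l\le4n+14$.

\emph{We now show that $n\le3N+16$.} Call an inner point \emph{poor} if it has at most one break.

No two poor points are neighbors. Indeed, let $v,v'$ be inner points of a triangle $h$, joined by the line $K$. Each of the other two lines of $h$ gives a break. If it is long, it is a break of whichever of $v,v'$ it contains. If it is short, then $h$ is a break of the other one. If $K$ is long, it gives two more breaks. If $K$ is short, a second triangle contains $v$ and $v'$. That triangle has a line not belonging to $h$, which gives one more break. In either case $v$ and $v'$ have at least three breaks between them.

Divide the points that are not poor into classes. Each inner one forms a class by itself, and there is one class for each side, with each corner assigned to one of its two sides. By Lemma \ref{lem:star}(c) there are at most $N+8$ classes.

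The neighbors of a poor point $v$ meet at least three classes. If not, then by Lemma \ref{lem:star}(a) and (b) the point $v$ has exactly four neighbors, two in each of two side classes. The cycle of neighbors around $v$ passes between these classes at least twice. If the two sides are opposite, each passage is a break. If they are adjacent, their common corner is not a neighbor, by Lemma \ref{lem:star}(a). Each passage then forms a $6$-cycle with that corner, and these two different cycles would both bound the unique triangle containing the two sides. Both cases are impossible.

Join each poor point to the classes of its neighbors. This bipartite graph is planar, since the points of a side class can be contracted into that side. If there are $b$ poor points, then $3b\le2(b+N+8)-4$, so $b\le2N+12$. Therefore $n\le N+4+b\le3N+16$, and the lemma follows.
\end{proof}

\begin{thm}[Finiteness, see Main Theorem \ref{main:degree}]\label{thm:finite}
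If $q\in\Eab$ has degree $d$ and $l$ variables, then $l\le48d^2$.
\end{thm}

\begin{proof}
If $d=1$, then $l\le2$ by \cite{AP23}. Let $d\ge2$. By Theorem \ref{thm:dictionary} we have $q=q_G$ for a pattern $G$, and by Theorem \ref{thm:AP}(c) the polynomial $q$ has no twins. Let $N$ be the number of usable points.

Fix a triangle containing a side, and let $A_0$ be its variable. This triangle has at most one inner point. The graph joining two points when they share a triangle is planar. By the four color theorem \cite{RSST}, there are $m\ge(N-1)/4$ usable points whose stars $S_1,\dots,S_m$ are pairwise disjoint and do not contain $A_0$.

Let $\Delta$ be the discriminant of $q$ with respect to $A_0$. The polynomial $q$ is irreducible and contains the term $A_0^d$, so $\Delta$ is a nonzero form of degree $d(d-1)$. By Theorem \ref{thm:repeated}, each $q|_{S_i=0}$ has a repeated factor. That factor involves $A_0$, since it divides a form containing $A_0^d$. Hence $\Delta|_{S_i=0}=0$. Every monomial of $\Delta$ therefore contains a variable from each $S_i$, and so $m\le d(d-1)$.

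Thus $N\le4d(d-1)+1$, and Lemma \ref{lem:count} gives
\[
l\le48d(d-1)+90\le48d^2 . \qedhere
\]
\end{proof}

The list in Main Theorem \ref{main:degree} consists of the polynomials of degree $d$ without twins in $\E_1,\dots,\E_{48d^2}$. It is finite and computable because these sets are, and it has the stated property by Theorem \ref{thm:AP}(c).

\section{A linear bound for area polynomials}

The exponent $2$ in Theorem \ref{thm:finite} comes from the degree of the discriminant. For a triangulation without constraints we can use a first derivative instead, because the $y$-coordinates of the vertices vary freely and the areas are affine functions of them.

\begin{thm}[See Main Theorem \ref{main:linear}]\label{thm:linear}
Let $T$ be a triangulation with $l$ triangles and no subdivision, and let $d=\deg p_T$. Then $l<90d$.
\end{thm}

\begin{proof}
Write $l=2k+2$, where $k$ is the number of interior vertices. We may assume $k\ge1$. The pattern $G$ of $T$ is reduced, all its lines are short, and $q_G=p_T$. Every interior vertex that is not exceptional is usable.

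Two triangles that share an edge are never twins. To see this, consider the $4$-cycle bounding their union. A set of at most three vertices separating it from the corners would span a subdivision. By Menger's theorem there are therefore four disjoint paths from the $4$-cycle to the corners. Draw each path at its corner, and draw each vertex lying between two consecutive paths at one of those two corners. Our two triangles now have area $\frac12$, and all the others are degenerate. If the two were twins, $p_T$ would vanish at a point with only one nonzero coordinate, contrary to Theorem \ref{thm:AP}(a).

Let $A_0$ be a triangle on a side, so that its third vertex is exceptional. Let $F$ be the function $\partial p_T/\partial A_0$ evaluated on the areas of a drawing. It is not identically zero. Write $\bar S(v)$ for the set consisting of $v$ and its neighbors. For usable $v$, the pattern $G'$ of Lemma \ref{lem:flatten} is obtained by deleting $v$ and putting its neighbors on a line. At most two of the neighbors are corners, so the placements of the vertices with $\bar S(v)$ collinear form an irreducible variety. A dense set of them give good drawings of $G'$. By Theorem \ref{thm:repeated}, it follows that $F$ vanishes whenever $\bar S(v)$ is collinear.

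Choose coordinates in which the corners have distinct $x$-coordinates, and fix generic $x$-coordinates for the interior vertices. Then $F$ is a nonzero polynomial of degree at most $d-1$ in their $y$-coordinates.

Take a maximal sequence $v_1,\dots,v_m$ of usable vertices of degree at most $8$ such that each $\bar S(v_i)$ has at most two vertices in common with
\[
K_{i-1}=\{\PP,\QQ,\RR,\SS\}\cup\bar S(v_1)\cup\dots\cup\bar S(v_{i-1}).
\]
In each $\bar S(v_i)$ choose two reference vertices, including any that lie in $K_{i-1}$. For every other vertex of $\bar S(v_i)$, replace its $y$-coordinate by its height above the line through the reference vertices. This is a triangular affine change of variables. In the new variables, the conditions that the sets $\bar S(v_i)$ be collinear are the vanishing of $m$ disjoint sets of coordinates. Every monomial of $F$ contains a coordinate from each set, so $m\le d-1$.

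By maximality, each usable vertex of degree at most $8$ either lies in $K_m$ or has at least three neighbors in $K_m$. By planarity, at most $2|K_m|-4$ vertices outside $K_m$ have three neighbors in it. Since $|K_m|\le9m+4$, the number of usable vertices of degree at most $8$ is at most $3|K_m|-8\le27m+4$.

On the other hand, the interior vertices have degree at least $4$ and average degree at most $6$. So at least $3k/5$ of them have degree at most $8$, and at most four of these are exceptional. Hence $3k/5\le27(d-1)+8$, which gives $l=2k+2<90d$.
\end{proof}

\addcontentsline{toc}{part}{References}
\end{document}
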